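\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[neveradjust]{paralist}
\usepackage[colorlinks,plainpages]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
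\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Freeness and arbitrary multirestrictions]
{Freeness, projective dimension and\\arbitrary multirestrictions of arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using residues, we attach to every multiarrangement a polynomial which, in the free case, is its characteristic polynomial.
We show that the reduced characteristic polynomial of any central arrangement dominates the polynomial of any of its multirestrictions coefficient by coefficient.
Equality of the $k$th coefficients bounds the projective dimension of the module of logarithmic derivations by $k-2$.
In particular, an arrangement is free exactly if the two polynomials agree at one negative number.
This extends criteria of Schulze, Abe--Yoshinaga and Abe, with no hypothesis on dimension, on tameness, or on the multirestriction.
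\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recurring problem on hyperplane arrangements is to certify algebraic properties of logarithmic derivations by numerical conditions.
A successful approach compares the characteristic polynomial of an arrangement with the multiarrangement that it induces on one of its hyperplanes.
Beyond the second coefficient, this comparison has required the multiarrangement to be free or tame.
In this article we carry it out for all coefficients and all arrangements.

Let $\A$ be a simple central arrangement of $m$ hyperplanes in a vector space $V$ of dimension $\ell=n+1\ge3$ over an infinite field $\KK$.
After dividing by its center, we may and do assume that $\A$ is essential.
Put $S=\Sym V^*$ and let $Q=\prod_{K\in\A}\alpha_K$ be a defining polynomial.
We write the reduced characteristic polynomial as
\[
\chi_0(\A,t)=\frac{\chi(\A,t)}{t-1}=\sum_{k=0}^n(-1)^kb_kt^{n-k}.
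\]
For complex $\A$, the $b_k$ are the Betti numbers of the projective complement.

Fix $H\in\A$ and put $S'=\Sym H^*$.
A multiarrangement $\B$ in $H$ with defining polynomial $Q_\B=\prod_{K\in\B}\alpha_K^{\kappa_K}$ has the reflexive module of logarithmic derivations
\[
D(\B)=\{\theta\in\Der_\KK S'\mid\theta(\alpha_K)\in\alpha_K^{\kappa_K}S'\text{ for all }K\in\B\},
\]
graded by the degree of the coefficients.
Its dual $D(\B)^\vee$ is the module $\Omega^1(\B)$ of logarithmic forms.
If $D(\B)$ has a homogeneous basis, then $\B$ is free and the degrees of the basis are its exponents.
The same notions apply to $\A$.
Following \cite{Sch12}, $\A$ is weakly tame if $\pdim\Omega^1(\A)\le1$ and weakly dually tame if $\pdim D(\A)\le1$.
It is free in codimension $3$ if all its localizations of rank $3$ are free.

The multirestriction $\A^H$ is defined by $(Q/\alpha_H)\vert_H$.
With the Euler derivation $\theta_E$, one has
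\begin{equation}\label{split}
D(\A)=S\theta_E\oplus D_H,\quad D_H=\{\theta\in D(\A)\mid\theta(\alpha_H)=0\}.
\end{equation}
Ziegler's restriction map $\res_H\colon D_H\to D(\A^H)$ has kernel $\alpha_HD_H$, and it is surjective if $\A$ is free \cite[Thm.~11]{Zie89b}.

Extending Yoshinaga's theorem for $\ell=3$ \cite{Yos05}, Schulze \cite[Thm.~2]{Sch12} proved the following for $\ell\le4$ and for weakly (dually) tame $\A$.
The arrangement $\A$ is free exactly if $\A^H$ is free, with exponents $d_1,\dots,d_n$, and
\begin{equation}\label{old}
\chi_0(\A,t)=\prod_{j=1}^n(t-d_j).
\end{equation}
Abe and Yoshinaga \cite[Thm.~5.1]{AY13} removed the hypothesis on $\A$ and showed that the coefficient $b_2$ suffices in \eqref{old}.
They also showed that freeness of $\A^H$ cannot be dropped if the right hand side of \eqref{old} is read as the characteristic polynomial $\chi(\A^H,t)$ of \cite{ATW07}.
When both $\A$ and $\A^H$ are tame, Abe \cite{Abe11} proved that $\chi_0(\A,t)$ dominates $\chi(\A^H,t)$ coefficientwise, and that it suffices to check \eqref{old} at $t=-1$.

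Our main result uses a different extension of the right hand side of \eqref{old} to non-free multiarrangements.
Let $\B$ be an essential multiarrangement in $H$.
We call coordinates $z_1,\dots,z_n\in H^*$ generic if $z_1,\dots,z_j$ restrict to coordinates on every $j$-dimensional flat of $\B$, for all $j$.
We fix such coordinates.

\begin{dfn}\label{def}
For $2\le k\le n$, put $r=n-k+1$ and let $R$ be the local ring at the origin of the $k$-dimensional subspace
\[
W=\{z_1=\dots=z_{r-1}=0\}\subset H.
\]
Choose $\eta_1,\dots,\eta_n\in D(\B)$ such that the cokernel $B$ of the matrix
\[
(\eta_j(z_i))_{i\le r,\,j\le n}\colon R^n\to R^r
\]
has finite length, and set
\[
\Delta=\frac{\det(\eta_j(z_i))_{i,j\le n}}{Q_\B}\in S',\quad\rho_k(\B)=\dim_\KK\Delta B.
\]
With $\rho_0(\B)=1$ and $\rho_1(\B)=\deg Q_\B$, the residual polynomial of $\B$ is
\[
\rho(\B,t)=\sum_{k=0}^n(-1)^k\rho_k(\B)t^{n-k}.
\]
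\end{dfn}

By Proposition~\ref{props}, the $\eta_j$ can be written down without computing $D(\B)$, and $\rho_k(\B)$ does not depend on them.
It may depend on the generic coordinates, but our results hold for every choice.
If $\B$ is free, then $\rho(\B,t)=\prod_j(t-d_j)$.
So the following theorem contains the criteria of \cite{Sch12} and \cite{AY13}.

\begin{thm}\label{main}
For every arrangement $\A$ as above, every $H\in\A$ and $2\le k\le n$, the following hold.
\begin{enumerate}[(a)]
\item\label{ma} We have $b_k\ge\rho_k(\A^H)$.
Whether equality holds depends neither on $H$ nor on the generic coordinates.
\item\label{mb} If $b_k=\rho_k(\A^H)$, then $\res_H$ is surjective and
\[
\pdim D(\A)\le k-2,\quad\Ext^1_S(\Omega^1(\A),S)=0.
\]
\item\label{mc} The arrangement $\A$ is free if and only if
\begin{equation}\label{new}
\chi_0(\A,t)=\rho(\A^H,t).
\end{equation}
It suffices to check \eqref{new} at a single real number $t<0$.
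For weakly tame $\A$, it also suffices that $b_k=\rho_k(\A^H)$ for a single $k\ge2$.
\item\label{md} For $n\ge3$, we have $b_3=\rho_3(\A^H)$ if and only if $\A$ is weakly dually tame and free in codimension $3$.
\end{enumerate}
\end{thm}

For instance, a real arrangement has at least $2\sum_k\rho_k(\A^H)$ chambers, with equality exactly if it is free.
Theorem~\ref{dual} is the corresponding result with the roles of forms and derivations exchanged.

The case $k=2$ is essentially known.
Indeed, $\rho_2(\A^H)$ is the second elementary symmetric function of the splitting type of $D(\A^H)$ on the line $\PP W$.
This case thus amounts to the splitting criterion by the second Chern class due to Elencwajg--Forster \cite{EF80} and Bertone--Roggero \cite{BR10}; see \cite{DS12,Yos14} for its relation to arrangements.
What is new is the case $k\ge3$, on which the test at a single value depends.
Surjectivity of $\res_H$ for non-free $\A$ was related to $b_2$ by Abe \cite{Abe24}, assuming a bound on the projective dimension.
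In \eqref{mb} such a bound is part of the conclusion.

For $k=n$, the inequality has the following meaning.
The ring $B$ is an Artinian complete intersection, and $\rho_n(\B)$ is the rank of its Grothendieck residue pairing twisted by $\Delta$.
Thus $\Delta B$ is a Gorenstein quotient of the Solomon--Terao algebra \cite{AMMN19}, formed for $\B$ and the linear form $z_1$.
The affine slices $\alpha_H=s$ of $\A$ degenerate to $\A^H$ as $s\to0$, and the rank of a pairing can only drop in the limit.

By \eqref{md}, the bound in \eqref{mb} is attained for $k=3$, and weak tameness cannot be omitted from the last sentence of \eqref{mc}; see Section~\ref{s4}.
We do not know whether the bound is attained for $k\ge4$.
Since $\rho(\A^H,t)$ is defined algebraically, Theorem~\ref{main} does not decide Terao's conjecture.

\section{Residues of logarithmic derivations}

All assertions are insensitive to field extension, so we assume that $\KK$ is algebraically closed.
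Throughout, $2\le k\le n$ and $r=n-k+1$.

Our main tool is the Buchsbaum--Rim complex $C(\varphi)$ of a linear map $\varphi=(\varphi_1,\dots,\varphi_r)\colon F\to R^r$, where $F$ is free of rank $f\ge r$ over a regular $\KK$-algebra $R$.
Its terms are
\begin{equation}\label{BR}
C_0=R^r,\quad C_1=F,\quad C_p=\bigwedge^{r+p-1}F\otimes_\KK(\Sym^{p-2}\KK^r)^*\quad(p\ge2).
\end{equation}
The first differential is $\varphi$, and the second is contraction with $\varphi_1\wedge\dots\wedge\varphi_r$.
The others are sums of contractions with the $\varphi_i$, tensored with constant maps.
The complex is functorial in $(F,\varphi)$.
If $\coker\varphi$ has codimension at least $f-r+1$, then $C(\varphi)$ resolves it, so that it is zero or Cohen--Macaulay of this codimension \cite[Thm.~A2.10]{Eis95}.
In particular, $C(\varphi)$ is exact wherever $\varphi$ is surjective.

\begin{lem}\label{general}
Let $Z$ be an equidimensional variety and $\varphi\colon\OO_Z^f\to\OO_Z^r$ a map whose cokernel has codimension at least $k$.
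Then the same holds for $\varphi\circ A$, where $A$ is a general constant $f\times n$ matrix.
\end{lem}

\begin{proof}
If $\varphi$ is surjective at $p\in Z$, then $A\mapsto\varphi(p)A$ maps linearly onto the space of $r\times n$ matrices.
So the $A$ for which $\varphi(p)A$ is not surjective form a set of codimension $k$.
A dimension count on the variety of such pairs $(p,A)$ gives the claim.
\end{proof}

The next lemma is a variant of the transformation law for Grothendieck residues.

\begin{lem}\label{indep}
Let $R$ be a regular local $\KK$-algebra of dimension $k$, and let $N$ be a finite $R$-module of rank $n$ with linear maps $\varphi\colon N\to R^r$ and $\det\colon\bigwedge^nN\to R$.
For an $n$-tuple $\eta$ in $N$, put
\[
B_\eta=R^r/\ideal{\varphi(\eta_1),\dots,\varphi(\eta_n)},\quad\Delta_\eta=\det(\eta_1\wedge\dots\wedge\eta_n).
\]
If $B_\eta$ and $B_{\eta'}$ have finite length, then $\Delta_\eta B_\eta\cong\Delta_{\eta'}B_{\eta'}$.
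\end{lem}

\begin{proof}
Let $C$ be the Buchsbaum--Rim complex of the composite of $(\eta,\eta')\colon R^{2n}\to N$ with $\varphi$.
It is exact on the punctured spectrum $U$ of $R$.
Since $r+k-1=n$, the map $\det$ induces a map from $C_k$ to $G=R\otimes(\Sym^{k-2}\KK^r)^*$.
Its composite with $C_{k+1}\to C_k$ factors through a sum of copies of the torsion module $\bigwedge^{n+1}N$, and hence vanishes.
The connecting homomorphisms of $C\vert_U$ therefore give a map
\[
\partial\colon R^r=H^0(U,C_0)\to H^{k-1}(U,C_k/dC_{k+1})\to H^{k-1}(U,G).
\]
The subcomplex $C(\varphi\circ\eta)$ is also exact on $U$, and its last term is $G$.
Let $\partial_\eta\colon R^r\to H^{k-1}(U,G)$ be its connecting homomorphism.
As $H^i(U,\OO_U)=0$ for $0<i<k-1$, the kernel of $\partial_\eta$ is the image of $\varphi\circ\eta$.
By naturality, $\partial=\Delta_\eta\partial_\eta$.
So $\Delta_\eta B_\eta$ is isomorphic to the image of $\partial$, and the same holds for $\eta'$.
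\end{proof}

We also need \eqref{BR} for a reflexive module $N$ of rank $n$ over a polynomial ring $R$.
Put
\[
N^q=\Bigl(\bigwedge^qN^\vee\Bigr)^\vee=\Bigl(\bigwedge^qN\Bigr)^{\vee\vee}.
\]
Contraction with an element of $N^\vee$ maps $N^q$ to $N^{q-1}$.
For $\varphi\colon N\to R^r$, we thus obtain a complex $C(\varphi)$ by putting $N^q$ in place of $\bigwedge^qF$.

If $N$ is graded and $R$ has $s$ variables, we use Hilbert series to form the Laurent polynomial
\[
\Lambda_N(x,y)=(1-x)^s\sum_{q=0}^nP(N^q,x)(y-1)^q.
\]
We say that $N$ has type $\sum_ic_it^{n-i}$ if the Taylor expansion of $\Lambda_N$ at $(1,0)$ is $\sum_ic_i(1-x)^iy^{n-i}$ up to terms of order greater than $n$.
For example, $\bigoplus_jR(-d_j)$ has $\Lambda_N=\prod_j(1+x^{d_j}(y-1))$, and hence type $\prod_j(t+d_j)$.

\begin{lem}\label{complex}
The complex $C(\varphi)$ is exact wherever $\varphi$ is surjective.
If $N$ is graded of type $\sum_ic_it^{n-i}$, then
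\[
\lim_{x\to1}(1-x)^{s-k}\sum_p(-1)^pP(C_p,x)=c_k.
\]
\end{lem}

\begin{proof}
Localize at a prime where $\varphi$ is surjective.
Then $\varphi_1,\dots,\varphi_r$ form a basis of a direct summand of $N^\vee$, with complement $E_0$ say.
Accordingly,
\[
C(\varphi)=\bigoplus_{a=0}^{n-r}C^{(a)}\otimes_\KK\Bigl(\bigwedge^aE_0\Bigr)^\vee,
\]
where the complexes of vector spaces $C^{(a)}$ do not depend on $E_0$.
The case of free $E_0$ shows that they are exact.

In the alternating sum, $N^q$ has the coefficient $(-1)^{q-r+1}\binom{q-2}{r-1}$.
This formula is valid for all $q\ge0$, since it gives $r$ for $q=0$, $-1$ for $q=1$, and $0$ for $2\le q\le r$.
It is the coefficient of $y^{r-1}$ in $(y-1)^{q-2}$.
So $(1-x)^s\sum_p(-1)^pP(C_p,x)$ is the coefficient of $y^{n-k}$ in $\Lambda_N/(y-1)^2$, which is $c_k(1-x)^k$ up to higher order terms.
\end{proof}

We return to Definition~\ref{def}.
Each one-dimensional flat $X=\KK v$ of $\B$ gives an element
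\[
\theta_X=\prod_{X\not\subset K\in\B}\alpha_K^{\kappa_K}\cdot\partial_v\in D(\B).
\]
Let $0\ne p\in W$ and let $Y$ be the smallest flat containing $p$.
All $\theta_X(p)$ lie in $Y$, and $\theta_X(p)\ne0$ if $X\subset Y$.
As $\B$ is essential and the coordinates are generic, it follows that
\begin{equation}\label{span}
\sum_X\KK\theta_X(p)=Y,\quad\dim Y\ge r,\quad z_1,\dots,z_r\text{ are independent on }Y.
\end{equation}

\begin{prp}\label{props}\
\begin{enumerate}[(a)]
\item\label{pa} In Definition~\ref{def}, one can take for the $\eta_j$ general $\KK$-linear combinations of the $\theta_X$.
The number $\rho_k(\B)$ does not depend on the $\eta_j$.
\item\label{pb} If $\B$ is free with exponents $d_1,\dots,d_n$, then $\rho(\B,t)=\prod_j(t-d_j)$.
\item\label{pc} If $k=2$ and the sheaf of $D(\B)$ restricts to $\bigoplus_j\OO(-e_j)$ on $\PP W$, then $\rho_2(\B)=\sum_{i<j}e_ie_j$.
\item\label{pd} If $\B'$ is essential and $Q_{\B'}$ divides $Q_\B$, then $\rho_k(\B)\ge\rho_k(\B')$.
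In particular, $\rho_k(\B)\ge\binom nk$.
\end{enumerate}
\end{prp}

\begin{proof}
Part~\eqref{pa} follows from \eqref{span} and Lemmas~\ref{general} and \ref{indep}.

For \eqref{pb}, let $\eta$ be a homogeneous basis.
Then $B$ has finite length by \eqref{span}, and $\Delta\in\KK^*$ and $\deg Q_\B=\sum_jd_j$ by Saito's criterion \cite[Thm.~8]{Zie89b}.
As $B$ is resolved by its Buchsbaum--Rim complex, Lemma~\ref{complex} with $s=k$ shows that $\dim_\KK B$ is the $k$th elementary symmetric function of the $d_j$.

In \eqref{pc}, each point of $W\setminus\{0\}$ lies on at most one hyperplane, so there $D(\B)$ is free and the determinant divided by $Q_\B$ is an isomorphism.
The bidual of $D(\B)\otimes\Sym W^*$ is free on generators of degrees $e_j$, for which $\Delta$ is therefore a unit.
Apply Lemma~\ref{indep} to this bidual and argue as for \eqref{pb}.

For \eqref{pd}, a tuple $\eta$ for $\B$ also serves for $\B'$, with $\Delta$ multiplied by $Q_\B/Q_{\B'}$.
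The last claim follows by taking $\B'$ Boolean.
\end{proof}

\section{Deformation of the residues}

To compare $\A$ with $\A^H$, we treat the two reflexive $S$-modules
\[
N=D_H\quad\text{and}\quad N=D_H^\vee(-m)
\]
of rank $n$ at once.
The second is needed only in Section~\ref{s5}.
Put $E=N^\vee$, extend the $z_i$ to $V$, and let $\mm\subset S$ be the homogeneous maximal ideal.
By Saito's criterion in codimension $1$, the map
\[
\det(\eta_1\wedge\dots\wedge\eta_n)=\frac{\alpha_H}Q\det(\eta_j(z_i))
\]
identifies $D_H^n$ with $S(1-m)$.
For $N=D_H^\vee(-m)$, we let $\det$ be the dual identification, given by $Q/\alpha_H$ times the determinant of the coefficients of $dz_1,\dots,dz_n$.

As in \cite{Yos05,Sch12}, the characteristic polynomial enters through the Solomon--Terao formula.

\begin{lem}\label{type}
The module $D_H$ has type $\sum_ib_it^{n-i}$, and $D_H^\vee(-m)$ has type $\chi_0(\A,t+m)$.
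\end{lem}

\begin{proof}
By \cite{ST87}, see also \cite[Thm.~4.136]{OT92}, the modules $D^p(\A)=(\bigwedge^pD(\A))^{\vee\vee}$ satisfy
\[
\lim_{x\to1}\sum_pP(D^p(\A),x)(t(x-1)-1)^p=(-1)^\ell\chi(\A,t).
\]
By \eqref{split}, $D^p(\A)\cong D_H^p\oplus D_H^{p-1}(-1)$, so the sum equals
\[
(1-tx)(1-x)^{-n}\Lambda_{D_H}(x,t(x-1)).
\]
Hence $(1-x)^{-n}\Lambda_{D_H}(x,t(x-1))$ tends to $\sum_ib_i(-t)^{n-i}$.
Comparing coefficients of $t$ gives the first claim.

For $N=D_H^\vee(-m)$, we have $N^q\cong D_H^{n-q}(m-1-qm)$, and so
\[
\Lambda_N(x,y)=x^{1-m}\bigl(x^m(y-1)\bigr)^n\Lambda_{D_H}\Bigl(x,1-\frac1{x^m(1-y)}\Bigr).
\]
The second argument is $-y-m(1-x)$ up to higher order terms, and the second claim follows.
\end{proof}

Denote the type of $N$ by $\sum_ic_it^{n-i}$.
By a test map we mean a degree preserving map $\varphi\colon N\to S^r$ that has components $\varphi_i\in\mm E$ and is surjective at all points of $W\setminus\{0\}$.
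The generic point of $W$ lies on no hyperplane other than $H$, so $N$ is free there.
Thus Lemma~\ref{indep} applies to $N\otimes R$, and we write $\rho(\varphi)=\dim_\KK\Delta_\eta B_\eta$.

For $N=D_H$, the map $\varphi=(dz_1,\dots,dz_r)$ is a test map.
Indeed, $dz_i$ is a linear combination of the forms $\alpha_K\cdot d\alpha_K/\alpha_K\in\mm E$.
Surjectivity follows from \eqref{span}, because $\theta_X$ lifts to
\begin{equation}\label{lift}
\prod_{X\not\subset K\in\A}\alpha_K\cdot\partial_v\in D_H.
\end{equation}
Choosing the $\eta_j$ in Definition~\ref{def} in the image of $\res_H$ shows that, in this case,
\begin{equation}\label{case}
\rho(\varphi)=\rho_k(\A^H),\quad c_k=b_k.
\end{equation}

We deform a test map by letting its coefficients vary, as is done for one logarithmic form in the critical variety of \cite{CDFV11}.
Let $\omega_1,\dots,\omega_\mu$ generate $E$.
Put $T=S[u_{i\nu}\mid i\le r,\nu\le\mu]$ and
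\[
\Phi=\Bigl(\sum_\nu u_{i\nu}\omega_\nu\Bigr)_{i\le r}\colon N\otimes T\to T^r,\quad L=\coker\Phi.
\]

\begin{lem}\label{codim}
In $\Spec T$, the support of $L$ has codimension at least $k$, and its intersection with $\{Q=0\}$ has codimension at least $k+1$.
Its components of codimension $k$ dominate $V$.
\end{lem}

\begin{proof}
Suppose that $N$ has a free summand of rank $a$ at $p\in V$.
The restriction of $\Phi$ to this summand, evaluated at $p$, is an $r\times a$ matrix that depends linearly and surjectively on $u$.
So the fiber of $\Supp L$ over $p$ has codimension at least $a-r+1$ in $u$-space.
If $Q(p)\ne0$, we can take $a=n$, and this bound is $k$.

Otherwise, let $Y\ne V$ be the smallest flat containing $p$.
At $p$, the constant vector fields along $Y$ and the Euler derivation of a complement of $Y$ span a free summand of $D(\A)$ of rank $\dim Y+1$.
Over a local ring, the largest rank of a free summand of a reflexive module $M$ is the rank of the pairing of $M$ and $M^\vee$ with values in the residue field.
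This rank is additive and invariant under duality.
By \eqref{split}, we can thus take $a=\dim Y$.
Hence the part of $\Supp L$ over the points with smallest flat $Y$ has codimension at least $\ell-r+1=k+1$.
\end{proof}

For a sequence $\vv$ in the maximal ideal of a local ring and a finite module $M$ with $M/\vv M$ of finite length, let $e(\vv;M)$ be the Euler characteristic of the Koszul homology.
We use the following facts from \cite[\S4.7]{BH98}.
The number $e(\vv;M)$ is additive in $M$, and it vanishes if $\dim M$ is less than the length of $\vv$.
Moreover,
\begin{equation}\label{serre}
e(\vv;M)\le\len M/\vv M,
\end{equation}
with equality exactly if $M$ is zero or Cohen--Macaulay with system of parameters $\vv$.

Write a test map as $\varphi_i=\sum_\nu g_{i\nu}\omega_\nu$ with $g_{i\nu}\in\mm$, and consider the sequences
\[
\ww=(\alpha_H,z_1,\dots,z_{r-1}),\quad\vv=\bigl(\ww,(u_{i\nu}-g_{i\nu})_{i,\nu}\bigr).
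\]
The sequence $\vv$ has length $\dim T-k$ and lies in the maximal ideal $\nn=\mm T+\ideal{u}$.
Modulo $\vv$, the ring $T_\nn$ becomes $R$ and $\Phi$ becomes $\varphi$.
Lengths and the numbers $e(\vv;-)$ of $T$-modules are taken at $\nn$.

\begin{lem}\label{mult}
The tensor product of $C(\varphi)$ with the Koszul complex of $\ww$ has Euler characteristic $c_k=e(\vv;L)$.
\end{lem}

\begin{proof}
By Lemma~\ref{complex}, this graded complex has homology of finite length, with Euler characteristic
\[
\lim_{x\to1}(1-x)^r\sum_p(-1)^pP(C_p,x)=c_k,
\]
since $r=\ell-k$.
The $u_{i\nu}-g_{i\nu}$ form a regular sequence on each term of $C(\Phi)$, with quotient complex $C(\varphi)$.
Hence
\[
c_k=\sum_p(-1)^pe(\vv;H_p(C(\Phi))).
\]
All $H_p(C(\Phi))$ are supported in $\Supp L$, and $H_0(C(\Phi))=L$.
Where $Q\ne0$, the module $N$ is free and $C(\Phi)$ is a resolution by Lemma~\ref{codim}.
By the same lemma, $H_p(C(\Phi))$ then has codimension greater than $k$ for $p>0$, and does not contribute.
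\end{proof}

Now let $\eta_1,\dots,\eta_n$ be general $\KK$-linear combinations of generators of $N$, and put
\[
\Delta=\Delta_\eta\in S\setminus\{0\},\quad I=\ideal{\Phi(\eta_1),\dots,\Phi(\eta_n)},\quad\tilde B=T^r/I,\quad M=\tilde B/\Delta\tilde B.
\]
Lemma~\ref{general} applies to each of $\Spec T$, $\{Q=0\}$ and $\{\vv=0\}$.
Therefore $\tilde B_\nn$ is Cohen--Macaulay with system of parameters $\vv$, and $Q$ vanishes on no component of its support.
By Cramer's rule, there are $\eta_1^\vee,\dots,\eta_n^\vee\in E$ such that
\begin{equation}\label{cramer}
\Delta\theta=\sum_j\eta_j^\vee(\theta)\eta_j,\quad\Delta\omega=\sum_j\omega(\eta_j)\eta_j^\vee\quad\text{for all }\theta\in N,\ \omega\in E.
\end{equation}

\begin{prp}\label{ineq}
Every test map satisfies $\rho(\varphi)\le c_k$.
Equality holds if and only if $M_\nn$ is zero or Cohen--Macaulay of codimension $k$.
\end{prp}

\begin{proof}
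By \eqref{cramer}, multiplication by $\Delta$ induces a surjection $L\to\Delta\tilde B$, which is bijective where $\Delta\ne0$.
Its kernel has codimension greater than $k$ by Lemma~\ref{codim}.
So $e(\vv;\Delta\tilde B)=c_k$ by Lemma~\ref{mult}.
Since $\tilde B_\nn/\vv\tilde B_\nn=B_\eta$, it follows from \eqref{serre} that
\[
\rho(\varphi)=\len\tilde B/\vv\tilde B-\len M/\vv M\le e(\vv;\tilde B)-e(\vv;M)=c_k.
\]
Equality holds here exactly if it holds in \eqref{serre} for $M_\nn$.
\end{proof}

The module $D_H\cong D(\A)/S\theta_E$ is independent of $H$, and so is $\det$ up to a scalar.
A general $\eta$ serves for any two choices of $H$ and of coordinates, and it gives the same $M$ for both.
In view of \eqref{case}, we have proved the following.

\begin{thm}
Part~\eqref{ma} of Theorem~\ref{main} holds.\qed
\end{thm}

\section{Projective dimension and tameness}\label{s4}

In the case of equality, the terms linear in $u$ allow us to lift homomorphisms.

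\begin{prp}\label{pdim}
If $\rho(\varphi)=c_k$, then $\pdim N\le k-2$ and $\Ext^1_S(E,S)=0$.
\end{prp}

\begin{proof}
Let $\ff$ be either the sequence $\ww$ or the single element $Q$, and put $\bar S=S/\ideal{\ff}$.
We claim that the evaluation map
\begin{equation}\label{eval}
N\to\Hom_S(E,\bar S)
\end{equation}
is surjective.
As this map is graded, we may localize $S$ at $\mm$ to prove the claim.
Then $T$ is graded by the degree in $u$, and $\nn$ is its only maximal graded ideal.

With $J=\{h\in T^r\mid\Delta h\in I\}$, there is an exact sequence of graded modules
\[
0\to T^r/J\xrightarrow{\ \Delta\ }\tilde B\to M\to0.
\]
By Proposition~\ref{ineq}, $M_\nn$ is zero or Cohen--Macaulay, and its support is a union of components of $\Supp\tilde B_\nn$.
Hence $\ff$ has no higher Koszul homology on $M_\nn$.
So the sequence remains exact after tensoring with $\bar S$, at $\nn$ and hence everywhere.

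Given $\psi\colon E\to\bar S$, consider
\[
h=\Bigl(\sum_\nu u_{i\nu}\psi(\omega_\nu)\Bigr)_{i\le r}\in T^r\otimes\bar S.
\]
By \eqref{cramer}, $\Delta h=\sum_j\psi(\eta_j^\vee)\Phi(\eta_j)$ vanishes in $\tilde B\otimes\bar S$.
Therefore $h$ lifts to an element $\tilde h\in J$, which we can take linear in $u$.
Then $\Delta\tilde h=\sum_ja_j\Phi(\eta_j)$ with $a_j\in S$.
In other words, $\tilde h=\Phi(\theta)$ for $\theta=\sum_ja_j\eta_j/\Delta$.
Comparing coefficients of $u_{1\nu}$ shows that $\omega_\nu(\theta)$ lies in $S$ and reduces to $\psi(\omega_\nu)$, for all $\nu$.
Thus $\theta\in E^\vee=N$ is a preimage of $\psi$, and the claim is proved.

Dualizing a graded free presentation $F_1\to F_0$ of $E$ gives an exact sequence
\[
0\to N\to F_0^\vee\to F_1^\vee\to G\to0,
\]
and the cokernel of \eqref{eval} is $\Tor_1^S(G,\bar S)$.
This is the first Koszul homology of $\ff$ on $G$.
So $G=0$, in which case there is nothing to prove, or both $\ww$ and $Q$ are regular on $G$.
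As $\ww$ has length $r$, the Auslander--Buchsbaum formula gives $\pdim G\le\ell-r=k$, and so $\pdim N\le k-2$.
Finally, $\Ext^1_S(E,S)$ is a submodule of $G$ annihilated by a power of $Q$, and hence zero.
\end{proof}

For $k=3$ there is a converse.
Its proof is modeled on the fact that regular sections of Buchsbaum--Rim sheaves of odd rank give arithmetically Gorenstein schemes \cite{MNP99}.

\begin{prp}\label{three}
For $k=2$, we have $\rho(\varphi)=c_2$ if and only if $N$ is free.
For $k=3$, we have $\rho(\varphi)=c_3$ if and only if $\pdim N\le1$ and $\A$ is free in codimension $3$.
For free $N$, equality holds for all $k$.
\end{prp}

\begin{proof}
For free $N$, equality follows as in Proposition~\ref{props}.\eqref{pb}.
The `only if' parts follow from Proposition~\ref{pdim}.
Indeed, at a prime of height $3$ the reflexive module $E$ has projective dimension at most $1$, so it is free there if $\Ext^1_S(E,S)=0$.

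Now let $k=3$, $\pdim N\le1$, and let $\A$ be free in codimension $3$.
A flat $Y$ of $\A$ of codimension at least $4$ has $\dim Y\le r-1$, so $Y\cap W=0$ and $Y+W\ne V$.
For general $v\in V$, the space $W'=W+\KK v$ thus meets all these flats only in $0$.
We may extend the $z_i$ to $V$ so that $z_1,\dots,z_{r-1}$ define $W'$.
Let $R'$ be the local ring of $W'$ at $0$ and $U$ its punctured spectrum.
Then $N$ is free at all points of $U$, and $H^1(U,\OO_U)=0=H^2(U,\OO_U)$.
Restricting a free resolution of $N$ of length $1$ and its dual to $U$ yields
\begin{equation}\label{vanish}
H^1(U,N\vert_U)=0=H^2(U,E\vert_U).
\end{equation}

The module $L'=\coker\varphi\otimes R'$ has dimension at most $1$.
On $U$, it is therefore resolved by $C(\varphi)\otimes R'$, which $\det$ identifies with a complex
\[
0\to\OO_U^r\to E\vert_U\to N\vert_U\to\OO_U^r.
\]
This has two consequences.
First, the tensor product of $C(\varphi)$ with the Koszul complex of $z_1,\dots,z_{r-1}$ has higher homology of finite length.
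So $e(\alpha_H;L')=c_3$ by Lemma~\ref{mult}.
Second, by \eqref{vanish}, the connecting homomorphism
\[
\partial\colon H^1_\mm(L')=\coker\bigl(R'^r\to H^0(U,L')\bigr)\to H^3(U,\OO_U^r)
\]
is injective.

The module $B'=\coker(\varphi\circ\eta)\otimes R'$ is Cohen--Macaulay of dimension $1$, and its Buchsbaum--Rim complex gives a connecting homomorphism $\partial'$ in the same way.
By \eqref{cramer}, multiplication by $\Delta$ on $B'$ is the composite of the surjection $\pi\colon B'\to L'$ and a map $\iota\colon L'\to B'$.
On $H^1_\mm(B')$, naturality gives
\[
\partial\pi=\Delta\partial'=\partial'\iota\pi.
\]
Since $H^1_\mm(\pi)$ is surjective, $\partial=\partial'\iota$, and $H^1_\mm(\iota)$ is injective.
So the surjection $H^1_\mm(L')\to H^1_\mm(\Delta B')$ is bijective, and $H^1_\mm(\Delta B')\to H^1_\mm(B')$ is injective.
As $H^0_\mm(B')=0$, this means that $\ker\iota$ has finite length and that $H^0_\mm(B'/\Delta B')=0$.
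We conclude from \eqref{serre} that
\[
\rho(\varphi)=e(\alpha_H;B')-e(\alpha_H;B'/\Delta B')=e(\alpha_H;L')=c_3.\qedhere
\]
\end{proof}

\begin{thm}
Parts~\eqref{mb}, \eqref{mc} and \eqref{md} of Theorem~\ref{main} hold.
\end{thm}

\begin{proof}
We take $N=D_H$ and use \eqref{split} and \eqref{case}.
Part~\eqref{md} is contained in Proposition~\ref{three}.
Proposition~\ref{pdim} gives \eqref{mb} up to the surjectivity of $\res_H$.
For the latter, $\Ext^1_S(E,S)=0$ implies that $D_H/\alpha_HD_H\cong\Hom_S(E,S')$, which is a reflexive $S'$-module.
Its inclusion in $D(\A^H)$ is an isomorphism in codimension $1$, because arrangements of rank $2$ are free.
Hence it is an isomorphism.

If $\A$ is free, then \eqref{new} holds by Proposition~\ref{three} and since $b_1=m-1=\rho_1(\A^H)$.
In general, for $t<0$,
\[
(-1)^n\bigl(\chi_0(\A,t)-\rho(\A^H,t)\bigr)=\sum_{k=2}^n\bigl(b_k-\rho_k(\A^H)\bigr)|t|^{n-k}
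\]
is a sum of non-negative terms by \eqref{ma}.
If it vanishes, then $b_2=\rho_2(\A^H)$ and $\A$ is free.
The last claim in \eqref{mc} follows from \eqref{mb}, since a graded module of projective dimension at most $1$ with vanishing $\Ext^1_S(-,S)$ is free.
\end{proof}

In characteristic $0$, the Edelman--Reiner arrangement \cite{ER93} consists of the $15$ hyperplanes in $\KK^4$ whose equations have coefficients $0$ and $1$.
It is free in codimension $3$ and has $\pdim D(\A)=1$; see \cite{MS01}.
The same holds for its products with Boolean arrangements.
So in every dimension $\ell\ge4$, there are non-free arrangements with $b_3=\rho_3(\A^H)$.

\section{Exchanging forms and derivations}\label{s5}

It remains to apply the preceding results to $N=D_H^\vee(-m)$.
For $\B=\A^H$, consider derivations
\[
\xi_i=\sum_Xf_{iX}\theta_X,\quad i=1,\dots,r,
\]
where the $f_{iX}\in S'$ are general homogeneous polynomials of degree $m-\deg\theta_X>0$.
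By \eqref{span}, linear dependence of the $\xi_i$ at a point $0\ne p\in W$ with smallest flat $Y$ is a condition of codimension $\dim Y-r+1$ on the $f_{iX}$.
Since $\dim\PP(Y\cap W)=\dim Y-r$, the $\xi_i$ are independent at all points of $W\setminus\{0\}$.

By Lemma~\ref{general}, we can choose $\eta_1,\dots,\eta_n\in\Omega^1(\A^H)$ such that the cokernel $B$ of $(\eta_j(\xi_i))\colon R^n\to R^r$ has finite length.
By Lemma~\ref{indep}, the number
\[
\rho_k^\vee(\A^H)=\dim_\KK\Delta B,\quad\Delta=Q_\B\det(\eta_j(\partial_{z_i})),
\]
does not depend on the $\eta_j$.

\begin{thm}\label{dual}
Write $\chi_0(\A,t+m)=\sum_kb_k^\vee t^{n-k}$.
Then $b_k^\vee\ge\rho_k^\vee(\A^H)$ for $2\le k\le n$, and equality implies that
\[
\pdim\Omega^1(\A)\le k-2,\quad\Ext^1_S(D(\A),S)=0.
\]
For $k=2$, equality holds if and only if $\A$ is free.
For $k=3$, it holds if and only if $\A$ is weakly tame and free in codimension $3$.
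\end{thm}

\begin{proof}
By \eqref{lift}, the $\xi_i$ lift to elements $\varphi_i\in\mm D_H$ of degree $m$.
They define a test map on $N=D_H^\vee(-m)$, because $N$ contains $dz_1,\dots,dz_n$.
We have $D_H^\vee=\Omega^1(\A)/S\frac{d\alpha_H}{\alpha_H}$, and the restriction of forms from \cite{Yos05}, see also \cite[\S2]{Sch12}, maps this module to $\Omega^1(\A^H)$.
It is compatible with pairings and with determinants, so $\rho(\varphi)=\rho_k^\vee(\A^H)$.
By Lemma~\ref{type}, $c_k=b_k^\vee$.
Now apply Propositions~\ref{ineq}, \ref{pdim} and \ref{three}.
\end{proof}

Generic arrangements with $m>\ell\ge4$ are free in codimension $3$ and satisfy $\pdim\Omega^1(\A)=1$ by \cite{Zie89a}.
They are thus non-free examples of equality for $k=3$.

\end{document}
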